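# Linear dynamical systems on Banach spaces: separating chaos, frequent hypercyclicity and ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grivaux, Matheron and Menet constructed four kinds of Hilbert space operators: chaotic but not $\mathcal U$-frequently hypercyclic; $\mathcal U$-frequently but not frequently hypercyclic; frequently hypercyclic but not ergodic; and ergodic but not ergodic in the Gaussian sense. We study on which spaces, and near which operators, such examples occur.

1. All four kinds exist on every separable complex Banach space which can be split indefinitely into direct sums, in particular on every space with an unconditional basis. The examples are chaotic and topologically mixing, and their spectrum is a Cantor subset of the unit circle. For operators with totally disconnected spectrum, the assumption on the space is also necessary.
2. The maximal frequency $c(T)$ of visits to a ball can be prescribed throughout its admissible range. If topological mixing is not required, the norms $\|T^n\|$ can grow arbitrarily slowly.
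3. On a Hilbert space, the four classes have the same norm closure, which we determine. It contains every hypercyclic operator which is not mixing in the Gaussian sense.

## 1. Introduction

### 1.1. General overview

This paper deals with the main strengthenings of hypercyclicity. The letter $X$ stands for a non-zero separable complex Banach space, and $\mathcal H$ for a separable infinite-dimensional complex Hilbert space. For a bounded operator on $X$,
$$\text{ergodic in the Gaussian sense}\Rightarrow\text{ergodic}\Rightarrow\text{frequently hypercyclic}\Rightarrow\mathcal U\text{-frequently hypercyclic}.$$
The definitions are recalled in Subsection 1.2.

The last two implications were first shown to be strict on $c_0$, by means of weighted shifts [BR], [GM]. Menet [Me1] then found chaotic operators on $\ell_p$ and $c_0$ which are not $\mathcal U$-frequently hypercyclic. Grivaux, Matheron and Menet [GMM] developed his construction into the theory of operators of C-type. They obtained on $\ell_p$ chaotic counterexamples to the converses of the last two implications, and a topologically mixing version of Menet's example. They also proved, by a Baire category argument, that the first implication is strict on $\mathcal H$.

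Invertible relatives of the operators of C-type appear in [Me2], [Me3]. Ergodic Hilbert space operators without eigenvalues, which are of course not chaotic, have recently been obtained from a shift due to Steenbeck; see [Z].

The operators of C-type are perturbed weighted shifts, so they are tied to special sequence spaces. The last question of [GMM] asks on which Banach spaces one can find frequently hypercyclic non-ergodic operators, or $\mathcal U$-frequently hypercyclic operators which are not frequently hypercyclic. Some assumption is needed, since hereditarily indecomposable spaces carry no chaotic and no $\mathcal U$-frequently hypercyclic operator [BMP], [S]. We use the following one.

**Definition 1.1.** A Banach space $X$ is *splitting* if there are non-zero closed subspaces $X_s$, indexed by the finite words $s$ in the letters $0,1$, such that $X_\emptyset=X$ and $X_s=X_{s0}\oplus X_{s1}$ for every $s$.

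No bound is imposed on the associated projections. Every space with an unconditional Schauder decomposition is splitting. So is every infinite-dimensional separable Banach lattice, and every space with a complemented copy of $c_0$ or of some $\ell_p$.

For $0<c\le1$, consider the following four classes of **chaotic and topologically mixing** operators $T$ on $X$:

- $\mathcal C_1$: $T$ is not $\mathcal U$-frequently hypercyclic;
- $\mathcal C_2(c)$: $T$ is $\mathcal U$-frequently hypercyclic but not frequently hypercyclic, and $c(T)=c$;
- $\mathcal C_3(c)$: $T$ is frequently hypercyclic but not ergodic, and $c(T)=c$;
- $\mathcal C_4$: $T$ is ergodic, but not in the Gaussian sense.

**Theorem 1.2.** *Let $X$ be splitting and let $0<c\le 1$. Each of the classes $\mathcal C_1$, $\mathcal C_2(c)$, $\mathcal C_3(c)$, $\mathcal C_4$ contains an operator $T=e^A$, with $A$ bounded, whose spectrum is a Cantor subset of the unit circle $\mathbb T$. Moreover, $T$ can be chosen arbitrarily close to $\lambda I$, for any given $\lambda\in\mathbb T$.*

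One always has $c(T)=0$ in $\mathcal C_1$ [GMM] and $c(T)=1$ in $\mathcal C_4$ [GM], so every admissible value of $c(T)$ occurs. The case $\mathcal C_3(1)$ needs a different obstruction to ergodicity from that of [GM] and [GMM], which is the inequality $c(T)<1$.

For operators with totally disconnected spectrum, this answers the question of [GMM] completely.

**Corollary 1.3.** *The following are equivalent:*

1. *$X$ is splitting;*
2. *$X$ carries a chaotic or $\mathcal U$-frequently hypercyclic operator with totally disconnected spectrum;*
3. *each of the four classes contains an operator on $X$ with totally disconnected spectrum.*

A hypercyclic operator is never power bounded. This turns out to be the only restriction on growth.

**Theorem 1.4.** *Let $\rho_n\to\infty$. If topological mixing is dropped from the definition of the four classes, the operators of Theorem 1.2 can be chosen so that $\|T^n\|\le\rho_{|n|}$ for all $n\in\mathbb Z$ with $|n|$ large enough.*

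On a Hilbert space we can say exactly where the examples are located. Let $\Sigma(T)$ be the set of $z\in\mathbb C$ such that $T-z$ is not semi-Fredholm. Let $\overline{\mathrm{HC}}(\mathcal H)$ be the norm closure of the set of hypercyclic operators, of which Herrero gave a spectral description [H3].

**Theorem 1.5.** *On $\mathcal H$, each of the classes $\mathcal C_1$, $\mathcal C_2(c)$, $\mathcal C_3(c)$, $\mathcal C_4$ has norm closure*
$$\{T\in\overline{\mathrm{HC}}(\mathcal H);\ \Sigma(T)\cap\mathbb T\ne\emptyset\}.$$
*Every hypercyclic operator outside this set is chaotic and mixing in the Gaussian sense.*

We do not obtain a description of all the Banach spaces on which the four classes are non-empty. Non-splitting spaces are not treated here; see Section 7.

### 1.2. Background and notations

Our general reference is [BM]. Put $\mathcal N_T(x,U)=\{n\ge0;\ T^nx\in U\}$. The operator $T$ is *frequently hypercyclic* (FHC) if, for some $x$, this set has positive lower density for every non-empty open set $U$. With upper density instead, $T$ is *$\mathcal U$-frequently hypercyclic* (UFHC). It is *chaotic* if it is hypercyclic and its periodic vectors are dense.

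We call $T$ *ergodic* if it has an ergodic invariant probability measure with full support. It is *ergodic* (resp. *mixing*) *in the Gaussian sense* if it has an ergodic (resp. strongly mixing) centered Gaussian invariant measure with full support.

For hypercyclic $T$, the number $c(T)$ is the supremum of $\overline{\operatorname{dens}}\,\mathcal N_T(x,B(0,1))$ over all hypercyclic vectors $x$.

We shall use the following known results.

**(K1)** [GMM, §5.3.2] A chaotic operator is UFHC if and only if $c(T)>0$.

**(K2)** [GMM, §5.4] Let $X_0$ be a dense $T$-invariant linear subspace consisting of periodic vectors, and let $0<\alpha<1$. Suppose that for all $x\in X_0$, $\varepsilon>0$ and $d_0\ge1$, there are $z\in X_0$, $n\ge1$ and a positive multiple $d$ of $d_0$ such that $T^dz=z$ and
$$\|T^jz\|<\varepsilon,\qquad\|T^{n+j}z-T^jx\|<\varepsilon\qquad(0\le j\le\alpha d).$$
Then $T$ is FHC.

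**(K3)** [GM, Cor. 5.5] Suppose that for every non-empty open set $\Omega$ with $T^{-1}\Omega\subseteq\Omega$, every neighborhood $U$ of $0$ and every $\varepsilon>0$, some compactly supported invariant probability measure $\mu$ satisfies $\mu(\Omega)=1$ and $\mu(U)>1-\varepsilon$. Then $T$ is ergodic.

**(K4)** [GMM, §5.2] Suppose that the periodic vectors are dense, and that every non-empty open set has an iterate meeting any given neighborhood of $0$. Then $T$ is chaotic.

The next statement is immediate from the Baire category theorem.

**(K5)** Let $T$ be hypercyclic. Suppose that for all $c'<c$ and $N_0\ge1$, the open set
$$\bigcup_{N\ge N_0}\bigl\{x;\ \#\{n\le N;\ \|T^nx\|<1\}>c'N\bigr\}$$
is dense. Then $c(T)\ge c$.

We write $e_\theta(s)=e^{i\theta s}$, and $\widehat q(\theta)$ for the coefficient of $e_\theta$ in an exponential sum $q$. The translate $q(\cdot+s)$ is denoted by $q_s$. Lebesgue measure is denoted by $|\cdot|$.

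### 1.3. Organization of the paper

Section 2 collects the elementary properties of splitting spaces. Section 3 contains the construction, which has three types of steps. In Section 4 we prove the negative properties of the resulting operators. In Section 5 we combine the steps to obtain Theorems 1.2 and 1.4. Theorem 1.5 is proved in Section 6.

The guiding idea comes from [Me1] and [GMM]: finite-dimensional blocks are attached to earlier vectors, and a block can affect these vectors only by being large for much of the time. The nested choice of eigenvalues is in the spirit of [DFGP], where chaotic FHC operators are built on spaces with an unconditional decomposition.

Here the weighted cycles of [GMM] are replaced by slow translations on spaces of trigonometric polynomials. Slowness makes the unbounded projections harmless. The geometry of $X$ then costs only a power of the dimension of a block, and the rapid convergence of smooth Fourier series absorbs this loss.

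## 2. Splitting spaces

A splitting space is infinite-dimensional, and it is the direct sum of any prescribed finite number of splitting subspaces.

**Fact 2.1.** *A space with a complemented splitting subspace is splitting. A closed finite-codimensional subspace of a splitting space is splitting.*

*Proof.* If $X=Y\oplus Z$ with $Y$ splitting, add $Z$ to those $Y_s$ for which $s$ contains no letter $1$.

For the second assertion, write $X=Y\oplus Z$ with $Y$ and $Z$ splitting. All closed subspaces of $X$ of a given finite codimension are isomorphic, and one of them has the form $Y\oplus Z'$. ∎

**Example 2.2.** A space isomorphic to its square is splitting. So is a space with an unconditional decomposition into infinitely many non-zero subspaces: divide the index set repeatedly into two infinite parts.

By Fact 2.1 and Sobczyk's theorem, every separable space containing $c_0$ is splitting. An infinite-dimensional Banach lattice not containing $c_0$ is order continuous, so a disjoint sequence provides a complemented band with an unconditional decomposition. Hence all infinite-dimensional separable complex Banach lattices are splitting.

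**Fact 2.3.** *If $X$ carries a chaotic or UFHC operator with totally disconnected spectrum, then this spectrum is a Cantor set and $X$ is splitting.*

*Proof.* The spectrum has no isolated point [BMP], [S]. Divide it repeatedly into two non-empty clopen parts, and take the Riesz spectral subspaces. ∎

Thus Corollary 1.3 follows from Theorem 1.2.

## 3. A general construction

Fix a splitting space $X$, a dense sequence $(x_k)_{k\ge1}$ in $X$, and numbers $\omega_0\in2\pi\mathbb Q$ and $0<\varepsilon\le1$.

### 3.1. The inductive scheme

After step $k$ we shall have a finite set $I_k$, containing the earlier ones. For each $v\in I_k$ we shall have a number $\omega_v\in2\pi\mathbb Q$, two vectors $u_v,y_v$, and a splitting subspace $Z_{k,v}$. The $\omega_v$ are distinct, and $\omega_v,u_v,y_v$ are not modified at later steps. Moreover,
$$X=\bigoplus_{v\in I_k}X_{k,v},\qquad X_{k,v}=\mathbb Cu_v\oplus\mathbb Cy_v\oplus Z_{k,v}.\tag{3.1}$$
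Let $E_k$ be the span of the $u_v,y_v$ for $v\in I_k$, and let $Z_k=\bigoplus_vZ_{k,v}$. Define $A_k$ by
$$A_ku_v=i\omega_vu_v,\qquad A_ky_v=i\omega_vy_v+u_v,\qquad A_k=i\omega_v\ \text{ on }Z_{k,v}.$$

At step $0$, take $I_0=\{0\}$, two independent vectors $u_0,y_0$, and a closed complement $Z_{0,0}$ of their span. Multiplying $y_0$ by a large scalar, we get $\|A_0-i\omega_0\|\le\varepsilon/2$. Put $\eta_0=\varepsilon/2$ and $\tau_0=0$.

Let $k\ge1$. Choose $C_k\ge1$ larger than $\#I_{k-1}$, than all $\|u_w\|$ and $\|y_w\|$ for $w\in I_{k-1}$, and than the norms of the projections onto the spaces $Z_{k-1,w}$. Step $k$ depends on the following data, to be specified in Subsection 3.2:

- a set $\Theta_k\subseteq2\pi\mathbb Q$ of $d_k$ numbers of modulus at least $1$, with $V_k:=\operatorname{span}\{e_\theta;\ \theta\in\Theta_k\}$;
- a number $0<\kappa_k\le4^{-k}C_k^{-2}$ and an integer $L_k\ge1$;
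- a large integer $P_k$, chosen after the preceding data;
- a basis $\lambda_1,\dots,\lambda_{d_k}$ of $V_k^*$.

The basis may depend on $P_k$, provided that
$$\text{the matrix of }q\mapsto q'/P_k\text{ in the coordinates }(\lambda_n)\text{ tends to }0\text{ as }P_k\to\infty.\tag{3.2}$$
The new indices, said to be *of level $k$*, are the triples $v=(k,w,\theta)$ with $w\in I_{k-1}$ and $\theta\in\Theta_k$.

**The subspaces.** For $w\in I_{k-1}$, choose a $d_k$-dimensional subspace $F_w\subseteq Z_{k-1,w}$ containing the component of $x_k$ in $Z_{k-1,w}$. Take an Auerbach basis $(f_{w,n})$ of $F_w$. Extend its biorthogonal functionals with norm $1$ to $Z_{k-1,w}$, and then by $0$ on the other summands. The resulting functionals $f^*_{w,n}$ have norm at most $C_k$.

By Fact 2.1, their common kernel in $Z_{k-1,w}$ can be written as
$$Z_{k,w}\oplus\bigoplus_{v=(k,w,\theta)}\bigl(\mathbb Cy_v\oplus Z_{k,v}\bigr),$$
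where $Z_{k,w}$ and the $Z_{k,v}$ are splitting. These subspaces are chosen before $P_k$. The lengths of the new vectors $y_v$ will be fixed last.

**The eigenvectors.** Define $J_{k,w}:V_k\to F_w$ and $\Xi_{k,w}:X\to V_k$ by
$$J_{k,w}q=C_k\sum_n\lambda_n(q)f_{w,n},\qquad\lambda_n(\Xi_{k,w}x)=C_k^{-1}f_{w,n}^*(x).$$
Then $\Xi_{k,w}J_{k,w}$ is the identity, and
$$\max_n|\lambda_n(\Xi_{k,w}x)|\le\|x\|,\qquad\|J_{k,w}q\|\le C_k\sum_n|\lambda_n(q)|.\tag{3.3}$$
For $v=(k,w,\theta)$, set
$$\omega_v=\omega_w+\frac\theta{P_k},\qquad\xi_v=J_{k,w}e_\theta,\qquad u_v=\xi_v+\frac{\kappa_k}{i\theta P_k}\,y_w-\frac{\kappa_k}{\theta^2}\,u_w.\tag{3.4}$$
Then $x_k\in E_k$, and
$$X_{k-1,w}=X_{k,w}\oplus\bigoplus_{v=(k,w,\theta)}X_{k,v},\tag{3.5}$$
so (3.1) holds.

**The time scales.** Define $A_k'$ like $A_k$, except that $A_k'y_v=i\omega_vy_v$ for $v$ of level $k$. From (3.4) we get $(A_k'-i\omega_v)\xi_v=\kappa_kP_k^{-2}y_w$, that is,
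$$(A_k'-i\omega_w)J_{k,w}q=P_k^{-1}J_{k,w}q'+\kappa_kP_k^{-2}q(0)y_w.\tag{3.6}$$
Differentiation in $t$ then shows that, with $s=t/P_k$,
$$e^{tA_k'}J_{k,w}q=e^{i\omega_wt}\Bigl(J_{k,w}q_s+\frac{\kappa_k}{P_k}\int_0^sq(r)\,dr\;y_w+\kappa_k\int_0^s(s-r)q(r)\,dr\;u_w\Bigr).\tag{3.7}$$

The difference $A_k'-A_{k-1}$ vanishes on $E_{k-1}$ and on $Z_{k,w}$ for $w\in I_{k-1}$. It equals $i\theta/P_k$ on $\mathbb Cy_v\oplus Z_{k,v}$ for $v=(k,w,\theta)$, and it is given by (3.6) on $F_w$. By (3.2), it tends to $0$ as $P_k\to\infty$.

We choose $P_k$ to be a multiple of $2\cdot k!$ with $P_k\omega_w\in2\pi\mathbb Z$ for all $w\in I_{k-1}$. We take it so large that the $\omega_v$ are distinct and
$$\|A_k'-A_{k-1}\|\le\eta_{k-1}/4,\qquad\tau_k:=L_kP_k>\tau_{k-1}.$$
Next, choose $0<\eta_k\le\min(\eta_{k-1}/4,e^{-2\tau_k})$ so that the closed disks of radius $2\sqrt{\eta_k}$ centered at the points $i\omega_v$, $v\in I_k$, are disjoint. Finally, make the new vectors $y_v$ so long that $\|A_k-A_k'\|\le\eta_k/4$. This ends step $k$.

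The sequence $(A_k)$ converges to an operator $A$, with $\|A-A_k\|\le\eta_k/2$ and $\|A-A_k'\|\le\eta_k$. All these operators are within distance $\varepsilon$ of $i\omega_0$. Put
$$T_t=e^{tA},\qquad T=T_1,\qquad X_0=\operatorname{span}\Bigl\{u_v;\ v\in\bigcup_kI_k\Bigr\}.$$
Since $A=A_k$ on $E_k$, the space $X_0$ is invariant and consists of periodic vectors.

Duhamel's formula gives $\|e^{tA}-e^{tA'}\|\le|t|e^{|t|}\|A-A'\|$ whenever $\|A'-i\omega_0\|\le1$. Hence
$$\|T_t-e^{tA_k}\|\le1\quad\text{and}\quad\|T_t-e^{tA_k'}\|\le1\qquad(0\le t\le\tau_k).\tag{3.8}$$

### 3.2. Three types of steps

The first two types come with a closed set $W_k\subseteq\mathbb R$ such that the seminorm $N_k(q):=\sup_{W_k}|q|$ is at most $\max_n|\lambda_n(q)|$. By (3.3),
$$N_k(\Xi_{k,w}x)\le\|x\|.\tag{3.9}$$
They also come with an integer $B_k\ge 1$ and numbers $\alpha_k\le\beta_k$ such that, for every $q\in V_k$:

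**(G1)** if $\|q\|_\infty\ge B_k$, then $|\{s\in[0,1];\ N_k(q_s)\le1\}|\le\alpha_k$;

**(G2)** if $N_k(q)\le1$, $\sigma>0$ and $\sup_{[0,\sigma]}|q|\ge B_k$, then $|\{s\in[0,\sigma];\ N_k(q_s)\le1\}|\le\beta_k\sigma$.

For both types $\Theta_k\subseteq2\pi\mathbb Z$, and we set
$$L_k=4kB_kd_k,\qquad R_k=k^2B_k,\qquad\kappa_k=\frac{4^{-k}}{C_k^2d_kR_kL_k^2}.\tag{3.10}$$
There are at most $C_kd_k$ indices of level $k$, and $\|u_v-\xi_v\|\le2\kappa_kC_k$ for each of them. Thus
$$R_k\sum_{v\text{ of level }k}\|u_v-\xi_v\|\le2\cdot4^{-k}.\tag{3.11}$$

#### 3.2.1. Spanning steps

Take $\Theta_k=\{2\pi,4\pi,6\pi\}$, $W_k=\{0\}$ and
$$\lambda_1(q)=q(0),\qquad\lambda_2(q)=P_k^{-2/3}q'(0),\qquad\lambda_3(q)=P_k^{-4/3}q''(0).$$
As $q'''(0)$ is a fixed linear combination of $q(0),q'(0),q''(0)$, the matrix in (3.2) is $O(P_k^{-1/3})$.

The Turán–Nazarov inequality [N] provides an absolute constant $K$ such that
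$$\sup_I|q|\le(K|I|/|E|)^2\sup_E|q|$$
for every $q\in V_k$, every bounded interval $I$ and every $E\subseteq I$ of positive measure. So (G1) and (G2) hold with $\alpha_k=\beta_k=1/k$ and any integer $B_k>(Kk)^2$.

The function $q=e_{2\pi}-2e_{4\pi}+e_{6\pi}$ satisfies $q(0)=q'(0)=0$ and $\sum_\theta\widehat q(\theta)/\theta=1/(6\pi)$. By (3.4),
$$J_{k,w}q+\frac{\kappa_k}{6\pi iP_k}\,y_w\in X_0.$$
Moreover, $\|J_{k,w}q\|\le C_k|q''(0)|P_k^{-4/3}$. We may therefore take $P_k$ so large that
$$\operatorname{dist}(y_w,X_0)\le1/k\qquad(w\in I_{k-1}).\tag{3.12}$$

#### 3.2.2. Window steps

Such a step has three parameters $a,b,h>0$, with $h\le b$ and $a+b+h\le1/4$. Put
$$G=\bigl((-b,0)\cup(a,a+h)\bigr)+\tfrac12\mathbb Z,\qquad W_k=\mathbb R\setminus G,\qquad\Theta_k=2\pi\{\pm1,\dots,\pm m\},$$
where $m$ is chosen below. Now $N_k$ is a norm on $V_k$. Let the $\lambda_n$ be $d_k$ times the coordinate functionals of an Auerbach basis for this norm. Then
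$$N_k(q)\le\max_n|\lambda_n(q)|,\qquad\|J_{k,w}q\|\le C_kd_k^2N_k(q).$$

**Fact 3.1.** *Conditions (G1) and (G2) hold with $B_k=2$ and*
$$\alpha_k=2(b+h),\qquad\beta_k=\max\Bigl(\frac ha+\frac b{a+b},\ 6(b+h)\Bigr).$$

*Proof.* If $|q(s_0)|\ge2$ and $N_k(q_s)\le1$, then $s_0-s\in G$. This gives (G1).

In (G2), choose such an $s_0$ in $[0,\sigma]$. Since $N_k(q)\le1$, we have $s_0\in G$, so $a<s_0\le\sigma$. We must estimate $|G\cap[s_0-\sigma,s_0]|$. If $\sigma\le1/4$, this measure is at most
$$h+\min(b,\sigma-a)\le\Bigl(\frac ha+\frac b{a+b}\Bigr)\sigma.$$
If $\sigma>1/4$, it is at most $(2\sigma+1)(b+h)\le6(b+h)\sigma$. ∎

Put $H^1=[0,h/2]$ and $H^0=[a+h,\,a+b+h/2]$.

**Fact 3.2.** *If $m$ is large enough, there are vectors $\Gamma_ku_w\in\operatorname{span}\{u_v;\ v\in I_k\}$, for $w\in I_{k-1}$, such that*
$$\|T_t\Gamma_ku_w-T_tu_w\|\le1/k\quad(t\in P_kH^1),\qquad\|T_t\Gamma_ku_w\|\le1/k\quad(t\in P_kH^0).$$

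*Proof.* Let $\psi$ be a smooth $1$-periodic function, equal to $1$ on $[a+h-\frac12,\,a+\frac h2]$ and to $0$ on $[a+h,\,a+\frac h2+\frac12]$. Its derivatives vanish outside $(a+\frac h2,a+h)+\frac12\mathbb Z$. For $s\in H^0\cup H^1$, the translate of this set by $-s$ lies in $G$. Hence $\psi_s'$ and $\psi_s''$ vanish on $W_k$. Also, $\psi=1$ on $H^1$, $\psi=0$ on $H^0$, and $\psi'=0$ on both.

Let $p$ be the $m$-th Fourier partial sum of $\psi$, and set
$$\Gamma_ku_w=\widehat p(0)u_w-\kappa_k^{-1}\sum_{\theta\in\Theta_k}\theta^2\,\widehat p(\theta)\,u_{(k,w,\theta)}.$$
By (3.4), with $s=t/P_k$,
$$e^{-i\omega_wt}T_t\Gamma_ku_w=p(s)u_w+P_k^{-1}p'(s)y_w+\kappa_k^{-1}J_{k,w}p''_s.$$
For $s\in H^0\cup H^1$, this differs from $\psi(s)u_w$ by at most
$$C_k\bigl(\|p-\psi\|_\infty+\|p'-\psi'\|_\infty+\kappa_k^{-1}d_k^2\|p''-\psi''\|_\infty\bigr).$$
By (3.10), $\kappa_k^{-1}d_k^2=O(m^5)$. The three uniform norms decrease faster than any power of $m$, so the result follows. ∎

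We fix such an $m$, which depends only on $k,C_k,a,b,h$. We also require $P_k\ge k/h$.

#### 3.2.3. Averaging steps

These steps use the averaging device of [GM] and [GMM, §4.3]. Take $\kappa_k=4^{-k}C_k^{-2}$ and $L_k=1$. Let $\Theta_k=\Theta'\cup\Theta''$, where $\Theta'\subseteq[1,2]$ and $\Theta''\subseteq[3,4]$ each consist of $m$ points of $2\pi\mathbb Q$.

Let $\lambda_1(q)=q(0)$. Take the other $\lambda_n$ so small, and then $P_k$ so large, that
$$\|u_v-C_kf_{w,1}+\kappa_k\theta^{-2}u_w\|\le1/m\qquad(v=(k,w,\theta)).$$

**Fact 3.3.** *If $m$ is large enough in terms of $k$ and $C_k$, there are vectors $\Gamma_ku_w\in X_0$, for $w\in I_{k-1}$, such that $\|\Gamma_ku_w-u_w\|\le1/k$ and the quadratic mean of $\|T^n\Gamma_ku_w\|$ over a period is at most $1/k$.*

*Proof.* Let
$$q=\frac\gamma m\Bigl(\sum_{\theta\in\Theta''}e_\theta-\sum_{\theta\in\Theta'}e_\theta\Bigr),\qquad p=-\kappa_k\sum_\theta\theta^{-2}\widehat q(\theta)e_\theta,$$
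where $\gamma$ is chosen so that $p(0)=1$. Then $0<\gamma\le8/\kappa_k$ and $q(0)=0$.

Put $\Gamma_ku_w=\sum_\theta\widehat q(\theta)u_{(k,w,\theta)}$. With $s=t/P_k$, the vector $e^{-i\omega_wt}T_t\Gamma_ku_w$ is within $2\gamma/m$ of $C_kq(s)f_{w,1}+p(s)u_w$. Taking $t=0$ gives the first assertion. By orthogonality, the quadratic means of $q(n/P_k)$ and $p(n/P_k)$ are at most $\gamma\sqrt{2/m}$. This gives the second. ∎

In Facts 3.2 and 3.3, we extend $\Gamma_k$ linearly. For each fixed $x\in X_0$, the vector $\Gamma_kx$ is then defined at all sufficiently late steps of these types. It satisfies the same estimates with $O(1/k)$ in place of $1/k$.

### 3.3. Chaos, mixing and the spectrum

**Proposition 3.4.** *If there are infinitely many spanning steps, then $X_0$ is dense, $T$ is chaotic and topologically mixing, and $\sigma(T)$ is a Cantor subset of $\mathbb T$.*

*Proof.* By (3.12), $\overline{X_0}$ contains all the $y_v$. So it contains every $E_k$, and hence every $x_k$.

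Mixing follows from the usual argument with Jordan chains (compare [BM, Ch. 2]). We have
$$T^n\Bigl(u_v-\frac{y_v}n\Bigr)=-e^{i\omega_vn}\frac{y_v}n,\qquad T^n\Bigl(e^{-i\omega_vn}\frac{y_v}n\Bigr)=u_v+\frac{y_v}n.$$
By linearity, for any $x,x'\in X_0$ there is a sequence $z_n\to x$ with $T^nz_n\to x'$. Thus $T$ is topologically mixing, and therefore chaotic.

By (3.5), each $X_{k,v}$ is invariant under all $A_j$ with $j\ge k$, hence under $A$. On this space, $(A_k-i\omega_v)^2=0$ and $\|A_k-i\omega_v\|\le2$. So $\|(A-i\omega_v)^2\|\le4\eta_k$ there, and
$$\sigma(A|X_{k,v})\subseteq\overline D(i\omega_v,2\sqrt{\eta_k}).\tag{3.13}$$
For each $k$ these disks are disjoint, and their radii tend to $0$. Hence $\sigma(A)$ is a totally disconnected subset of $i[\omega_0-1,\omega_0+1]$. The exponential is injective on this segment, and Fact 2.3 completes the proof. ∎

## 4. How not to be FHC, UFHC or ergodic

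### 4.1. The time spent in a ball

The next estimate is the main point of the construction. Neither bound depends on the radius of the ball.

**Proposition 4.1.** *Suppose that every step is a spanning step or a window step. Then, for every hypercyclic vector $x$ and every $r>0$,*
$$\overline{\operatorname{dens}}\,\mathcal N_T(x,B(0,r))\le\limsup_k\beta_k,\qquad\underline{\operatorname{dens}}\,\mathcal N_T(x,B(0,r))\le\limsup_k\alpha_k.$$

*Proof.* Put
$$D(\tau)=\tau^{-1}\,|\{t\in[0,\tau];\ \|T_tx\|\le r\}|.$$
Since $\|T_t\|\le e$ for $0\le t\le1$ and $r$ is arbitrary, it suffices to prove the two bounds for $\limsup D$ and $\liminf D$.

Given a large $\tau$, let $k$ satisfy $\tau_{k-1}\le\tau<\tau_k$. Let $z$ be the component of $x$ in $E_{k-1}$ along $Z_{k-1}$. Call $\tau$ *quiet* if
$$T_tx-T_tz\in Z_{k-1}+\overline B(0,\|x\|+1)\qquad(0\le t\le\tau).\tag{4.1}$$
By the first inequality in (3.8), each time $\tau_{k-1}$ is quiet.

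**Fact 4.2.** *If $\tau$ is large and not quiet, then $D(\tau)\le\beta_k$.*

*Proof of Fact 4.2.* Put $q_w=\Xi_{k,w}x$ and $\sigma=\tau/P_k\le L_k$. We have
$$x=z+\sum_wJ_{k,w}q_w+x',$$
where $x'$ belongs to the sum of $Z_k$ and of the lines $\mathbb Cy_v$ of level $k$. This sum is contained in $Z_{k-1}$ and is invariant under $A_k'$.

Suppose that $\sup_{[0,\sigma]}|q_w|<R_k$ for every $w$. Then, for $t\le\tau$, the integral terms in (3.7) have total norm at most $2C_k^2\kappa_kR_kL_k^2\le1$. By (3.8), $\tau$ would be quiet.

Hence $\sup_{[0,\sigma]}|q_w|\ge R_k$ for some $w$. Put $r_1=r+\|x\|$. By (3.7),
$$\Xi_{k,w}e^{tA_k'}x=e^{i\omega_wt}(q_w)_{t/P_k}.$$
So, by (3.8) and (3.9), $N_k((q_w)_{t/P_k})\le r_1$ whenever $t\le\tau$ and $\|T_tx\|\le r$. Also $N_k(q_w)\le r_1$. As soon as $k^2\ge r_1$, we can apply (G2) to $q_w/r_1$. ∎

**Fact 4.3.** *To each large quiet $\tau$ one can associate an integer $j=j(\tau)$, tending to infinity with $\tau$, such that $D(\tau)\le\alpha_j+5/j$.*

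*Proof of Fact 4.3.* Write $z=\sum_{v\in I_{k-1}}(a_vu_v+b_vy_v)$, so that
$$T_tz=\sum_ve^{i\omega_vt}\bigl((a_v+b_vt)u_v+b_vy_v\bigr).$$
For $1\le n<k$, let $M_n$ be the maximum of $|a_v+b_vt|$ over $0\le t\le\tau$ and $v$ of level $n$. Let $j$ be the largest $n$ with $M_n>R_n$, or $j=0$ if there is none.

Let $\max(j,1)\le n<k$ and $w\in I_{n-1}$. The map $\Xi_{n,w}$ vanishes on $E_{n-1}$, on $Z_{k-1}$, on all the $y_v$, and on the $\xi_v$ of level greater than $n$. By (3.11), replacing $u_v$ by $\xi_v$ at all levels greater than $n$ changes $T_tz$ by a vector of norm at most $1$.

Thus, by (4.1), for $0\le t\le\tau$ there is a vector $e(t)$ with $\|e(t)\|\le\|x\|+2$ such that
$$\Xi_{n,w}\bigl(T_tx-e(t)\bigr)=e^{i\omega_wt}Q^t,\qquad Q^t:=\sum_{v=(n,w,\theta)}(a_v+b_vt)e^{i\theta t/P_n}e_\theta.\tag{4.2}$$

Suppose that $j(\tau)<n$ for some fixed $n$ and arbitrarily large quiet times $\tau$. Then $M_n\le R_n$ at these times, and (4.2) shows that $\Xi_{n,w}T_tx$ is bounded on $[0,\infty)$. This is impossible, because $x$ is hypercyclic and $\Xi_{n,w}$ is onto. Therefore $j(\tau)\to\infty$.

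We may now assume $j\ge2r_2$, where $r_2=r+\|x\|+2$. Take $n=j$ and $M=M_j$. Choose $v=(j,w,\theta)$ at which $M$ is attained, and use this $w$ in (4.2). Since $M>j^2B_j$, (3.9) gives
$$\|T_tx\|\le r\ \Longrightarrow\ N_j(Q^t)\le r_2\le\frac M{2jB_j}\qquad(0\le t\le\tau).\tag{4.3}$$

Divide $[0,\tau]$ into intervals $[t_0,t_0+P_j]$ and a remainder shorter than $P_j$. All the slopes $b_{v'}$ of level $j$ have modulus at most $2M/\tau$, and $\tau\ge L_jP_j$. Hence, on each of these intervals,
$$\|Q^{t_0+sP_j}-(Q^{t_0})_s\|_\infty\le\frac{2d_jM}{L_j}=\frac M{2jB_j}\qquad(0\le s\le1).\tag{4.4}$$

If $|a_v+b_vt_0|\ge M/j$, then $\|Q^{t_0}\|_\infty\ge M/j$. We apply (G1) to $jB_jQ^{t_0}/M$. By (4.3) and (4.4), the inequality $\|T_tx\|\le r$ holds on a proportion at most $\alpha_j$ of $[t_0,t_0+P_j]$.

It remains to count the other intervals. The set of $t$ with $|a_v+b_vt|<M/j$ is an interval. If it meets $[0,\tau]$, then $|b_v|\tau\ge M/2$, so its length is at most $4\tau/j$. The other intervals and the remainder therefore have total length at most $4\tau/j+2P_j\le5\tau/j$. ∎

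Since $\alpha_k\le\beta_k$, the two facts give $\limsup D\le\limsup\beta_k$. Fact 4.3, applied to the times $\tau_k$, gives $\liminf D\le\limsup\alpha_k$. ∎

### 4.2. Gaussian measures

**Proposition 4.4.** *If every step is a spanning step or an averaging step, then $T$ is not ergodic in the Gaussian sense.*

*Proof.* Suppose that $\mu$ is an ergodic centered Gaussian measure with full support. Let $U$ be the unitary Koopman operator on $L^2(\mu)$.

The spectral measure of a functional $\varphi\in X^*$ has no atom. Indeed, if it had an atom at $\zeta$, the averages of $\zeta^{-n}\varphi\circ T^n$ would converge in $L^2(\mu)$ to a non-zero eigenfunction of $U$. This limit would be a centered Gaussian variable with constant non-zero modulus, which is absurd.

For $v\in I_k$, let $\varphi_{k,v}$ be the coefficient of $u_v$ in the decomposition (3.1). Its spectral measure is carried by $\sigma(T|X_{k,v})$. To see this, identify $X_{k,v}^*$ with the functionals vanishing on the other summands. If $F\subseteq\mathbb T$ is closed and misses $\sigma(T|X_{k,v})$, the map $\varphi\mapsto\mathbf 1_F(U)\varphi$ on $X_{k,v}^*$ intertwines two operators with disjoint spectra. It is therefore zero, by Rosenblum's theorem.

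By (3.13), the $\varphi_{k,v}$, $v\in I_k$, have disjoint spectral supports. In particular, they are orthogonal. By (3.4),
$$\varphi_{k-1,w}=\varphi_{k,w}-\kappa_k\sum_{v=(k,w,\theta)}\theta^{-2}\varphi_{k,v}.\tag{4.5}$$
For fixed $w$, the spectral measures of the $\varphi_{k,w}$ thus decrease with $k$. They have no atoms, and their supports shrink to a point. So $\|\varphi_{k,w}\|_2\to0$.

Let $s_k$ be the sum of $\|\varphi_{k,v}\|_2^2$ over the indices $v$ of level $k$. Iterating (4.5), we get
$$s_j\le\sum_{k>j}\kappa_k^2s_k\qquad(j\ge1).$$
On the other hand, $\lambda_1(q)=q(0)$ for both types of steps, so that
$$\sum_{v=(k,w,\theta)}\varphi_{k,v}=\lambda_1\circ\Xi_{k,w}.$$
This functional has norm at most $1$. By orthogonality, $s_k\le C_k\int\|x\|^2d\mu$.

Thus $s:=\sup_ks_k/C_k$ is finite. Since $\kappa_k^2C_k\le16^{-k}$, we obtain $s\le s/15$, and so $s=0$. Some non-zero functional then vanishes $\mu$-almost everywhere, which contradicts the full support of $\mu$. ∎

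## 5. The four kinds of examples

### 5.1. Proof of Theorem 1.2

In all four cases we use infinitely many spanning steps, so Proposition 3.4 applies. We also have $\|T-e^{i\omega_0}I\|\le e^\varepsilon-1$, where $\omega_0\in2\pi\mathbb Q$ and $\varepsilon$ are at our disposal.

**The class $\mathcal C_1$.** Use spanning steps only. Proposition 4.1 gives $c(T)=0$, so $T$ is not UFHC.

**The class $\mathcal C_2(c)$.** Alternate spanning steps and window steps. Choose the parameters of the latter so that
$$a+b+h\to0,\qquad h/a\to0,\qquad b/(a+b)\to c.\tag{5.1}$$
Then $\alpha_k\to0$ and $\limsup\beta_k=c$. By Proposition 4.1, $T$ is not FHC and $c(T)\le c$.

Let $x\in X_0$. Along the window steps, Fact 3.2 shows that $\Gamma_kx\to x$, and that eventually $\|T^n\Gamma_kx\|<1$ for all integers $n\in P_kH^0$. The proportion of these integers in $[0,(a+b+h/2)P_k]$ tends to $c$. So $c(T)\ge c$ by (K5), and $T$ is UFHC by (K1).

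**The class $\mathcal C_3(c)$.** Use in turn a spanning step, a window step as in (5.1), and a window step with the fixed parameters
$$a=1/8,\qquad b=h=c/100.\tag{5.2}$$
For the steps (5.2), we have $\beta_k\le c$ and $\alpha_k\le1/25$. As before, $c(T)=c$.

By Proposition 4.1, a hypercyclic orbit visits any ball $B(0,r)$ with lower density at most $1/25$. If $\mu$ were an ergodic measure with full support, almost every orbit would be dense and would visit $B(0,r)$ with density $\mu(B(0,r))$. This tends to $1$ as $r\to\infty$. Hence $T$ is not ergodic.

We check (K2) with $\alpha=c/400$. Given $x\in X_0$, take a late step $k$ of the form (5.2), and put
$$z=x-\Gamma_kx,\qquad d=P_k.$$
Then $T^dz=z$, and $d$ is a multiple of any prescribed integer once $k$ is large. Choose a multiple $n$ of the period of $x$ with $n/P_k\in[a+h,\,a+5h/4]$.

For $0\le j\le\alpha d$, we have $j\in P_kH^1$ and $n+j\in P_kH^0$. By Fact 3.2, both $\|T^jz\|$ and $\|T^{n+j}z-T^jx\|$ are $O(1/k)$, uniformly in $j$. So $T$ is FHC.

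**The class $\mathcal C_4$.** Alternate spanning steps and averaging steps. By Proposition 4.4, $T$ is not ergodic in the Gaussian sense.

Let $\Omega$ be as in (K3), and take $x\in X_0\cap\Omega$. At a late averaging step, the periodic vector $\Gamma_kx$ belongs to $\Omega$. Since $T^{-1}\Omega\subseteq\Omega$, so does its whole orbit. By Fact 3.3 and Markov's inequality, the uniform measure on this orbit gives mass tending to $1$ to every neighborhood of $0$. Hence $T$ is ergodic. ∎

**Remark 5.1.** Proposition 4.1 was proved in continuous time, using only the density of $\{T_tx;\ t\ge0\}$. In particular, every splitting $X$ carries a chaotic norm-continuous one-parameter semigroup which is not frequently hypercyclic.

### 5.2. Slow growth: proof of Theorem 1.4

We repeat the construction without the vectors $y_v$, and we replace the last formula of (3.4) by
$$u_v=\xi_v+\frac{\kappa_k}{i\theta}\,u_w.$$
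Now $A_k'=A_k$, and $X_0=\bigcup_kE_k$ is automatically dense. The last term of (3.6) becomes $\kappa_kP_k^{-1}q(0)u_w$. Formula (3.7) becomes
$$T_tJ_{k,w}q=e^{i\omega_wt}\Bigl(J_{k,w}q_s+\kappa_k\int_0^sq(r)\,dr\;u_w\Bigr).\tag{5.3}$$
The three types of steps are adapted as follows.

- **Window steps.** Put $\Gamma_ku_w=\widehat p(0)u_w+\kappa_k^{-1}\sum_\theta i\theta\,\widehat p(\theta)u_{(k,w,\theta)}$. Then
$$e^{-i\omega_wt}T_t\Gamma_ku_w=p(s)u_w+\kappa_k^{-1}J_{k,w}p'_s.$$
Fact 3.2 follows as before, because $\psi'_s$ vanishes on $W_k$ for $s\in H^0\cup H^1$.

- **Averaging steps.** Replace $-\theta^{-2}$ by $(i\theta)^{-1}$ throughout. The constant $\gamma$ is now complex, with $|\gamma|\le6/\kappa_k$, and Fact 3.3 is unchanged.

- **Spanning steps.** Keep $\Theta_k$, $W_k$, $\lambda_1$ and the constants (3.10). Let $q=e_{2\pi}-e_{6\pi}$. Then $q(0)=0$, $q_{1/2}=-q$ and $\delta:=\int_0^{1/2}q\ne0$. Choose $\lambda_2,\lambda_3$, independently of $P_k$, so small that $\|J_{k,w}q\|\le\kappa_k|\delta|/k$.

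In the last case, the vector $u_w-(\kappa_k\delta)^{-1}J_{k,w}q$ is within $1/k$ of $u_w$. By (5.3), its image under $T^{P_k/2}$ has norm at most $1/k$. By linearity and (K4), $T$ is chaotic.

The argument for the spectrum is unchanged. Proposition 4.1 holds with the same proof, all the $b_v$ being $0$. Proposition 4.4 holds with $(i\theta)^{-1}$ in place of $-\theta^{-2}$ in (4.5). Subsection 5.1 therefore gives the four kinds of operators.

It remains to control the growth. The decomposition (3.1) no longer depends on $P_k$, and $A_k=i\omega_v$ on $X_{k,v}$. The sum $K_k$ of the norms of the projections onto the $X_{k,v}$ is thus known before $P_k$ is chosen, and it bounds $\|e^{tA_k}\|$ for all real $t$.

Choose an integer $t_k>t_{k-1}$ such that $\rho_n\ge K_k+1$ for $n\ge t_k$. Then take $P_k$ so large that also $\|A_k-A_{k-1}\|\le2^{-k}e^{-2t_k}$. For $t_k\le|n|\le t_{k+1}$, Duhamel's formula gives
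$$\|T^n\|\le\|e^{nA_k}\|+1\le\rho_{|n|}.\qquad∎$$

## 6. The norm closure of the four classes

### 6.1. Regular operators

Call an operator $S$ on $\mathcal H$ *regular* if its generalized eigenvectors, associated with those $\mu\in\mathbb T$ for which $S-\mu$ is onto, span a dense subspace.

Suppose that $R$ is a bounded right inverse of $S-\mu$, and let $u\in\ker(S-\mu)$. Then
$$E_u(z)=\sum_{n\ge0}(z-\mu)^nR^nu\tag{6.1}$$
satisfies $SE_u(z)=zE_u(z)$ near $\mu$. Moreover, as $u$ and $n$ vary, the vectors $R^nu$ span $\bigcup_n\ker(S-\mu)^n$. So a regular operator has spanning holomorphic eigenvector fields across $\mathbb T$.

The first assertion of the next lemma is therefore classical [BM]. The part concerning frequent hypercyclicity is an instance of the hereditary frequent hypercyclicity of [BGMM]. We include a short proof.

**Lemma 6.1.** *A regular operator $S$ is chaotic and mixing in the Gaussian sense. If $B$ belongs to one of the four classes, then $S\oplus B$ belongs to the same class.*

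*Proof.* By analyticity, the values of the fields (6.1) at roots of unity span a dense subspace. So the periodic vectors are dense.

For a smooth function $\chi$ supported on a small arc around $\mu$, the vectors $\int_{\mathbb T}z^n\chi(z)E_u(z)\,dz$, $n\in\mathbb Z$, form an absolutely summable two-sided orbit. We can thus find vectors $x_{l,n}$, for $l\ge1$ and $n\in\mathbb Z$, with dense linear span and such that
$$Sx_{l,n}=x_{l,n+1},\qquad\sum_{l,n}\|x_{l,n}\|<\infty.$$
Let $Y=\sum g_{l,n}x_{l,n}$, where the $g_{l,n}$ are independent standard complex Gaussian variables. The law $\nu$ of $Y$ has full support, and $(S,\nu)$ is a factor of a Bernoulli shift. This proves the first assertion.

The operator $S\oplus B$ is chaotic and topologically mixing. If it is UFHC, FHC, ergodic, or ergodic in the Gaussian sense, then so is its factor $B$. Also $c(S\oplus B)\le c(B)$.

Since $S^nx\to0$ on a dense set, (K5) gives $c(S\oplus B)=c(B)$. By (K1), $S\oplus B$ is UFHC if $B$ is. If $B$ is ergodic, then so is $S\oplus B$, because $\nu$ is mixing.

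Finally, let $y$ be frequently hypercyclic for $B$. Let $U,V$ be non-empty open sets, and put $\mathcal N=\mathcal N_B(y,V)$. We claim that, almost surely, the proportion of $n\in\mathcal N\cap[0,N]$ with $S^nY\in U$ tends to $\nu(U)$.

For a bounded function of finitely many $g_{l,n}$ in place of $\mathbf 1_U(Y)$, the corresponding statement is the strong law of large numbers, applied along residue classes. The claim follows by approximation in $L^1$. The error is controlled by Birkhoff's theorem, since $\mathcal N$ has positive lower density.

Letting $U,V$ run through countable bases, we see that $(Y,y)$ is almost surely frequently hypercyclic. ∎

**Lemma 6.2.** *If $T$ is hypercyclic and $\Sigma(T)\cap\mathbb T=\emptyset$, then $T$ is regular.*

*Proof.* For $z\in\mathbb T$, the range of $T-z$ is dense and closed, so $T-z$ is onto. Let $M$ be the closed span of the unimodular eigenvectors.

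Let $f$ be a continuous linear functional vanishing on $M$, and let $z\in\mathbb T$. Then $f=g\circ(T-z)$ for a unique functional $g$. This $g$ vanishes on $\ker(T-\zeta)$ for $\zeta\in\mathbb T\setminus\{z\}$. By (6.1), it also vanishes on $\ker(T-z)$.

Thus $T^*-z$ is bijective on the annihilator of $M$, where $T^*$ denotes the Banach space adjoint. The spectrum of the operator induced by $T$ on $\mathcal H/M$ therefore misses $\mathbb T$. This operator has a dense orbit, so $\mathcal H/M=\{0\}$. ∎

### 6.2. Perturbing triangular operators

**Lemma 6.3.** *Let $S$ be upper triangular in some orthonormal basis. Suppose that its diagonal takes finitely many values $\mu_1,\dots,\mu_m\in\mathbb T$, each of them infinitely often. Then $S$ is a norm limit of regular operators $S'$ such that every $S'-\mu_j$ is onto.*

*Proof.* Surjectivity is stable under small perturbations. So it suffices to make one operator $N=S-\mu_j$ onto by an arbitrarily small perturbation which preserves the assumptions. Let $(e_n)$ be the triangularizing basis, and let $\delta>0$.

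Suppose first that $N$ is not upper semi-Fredholm. There is then an orthonormal sequence $(z_n)$ of finitely supported vectors such that $z_n\perp e_1,\dots,e_n$ and $\sum\|Nz_n\|^2<\delta^2/4$. The operator
$$K=\delta\sum_n\langle\,\cdot\,,z_n\rangle e_n$$
is strictly upper triangular and has norm $\delta$. If $V$ is the isometry sending $e_n$ to $z_n$, then $\|(N+K)V-\delta I\|<\delta/2$. Hence $N+K$ is onto.

Suppose now that $N$ is upper semi-Fredholm. For small $z\ne0$, the range of $N-z$ is closed, and it is dense by triangularity. Kato's decomposition [Ka] therefore gives a topological direct sum $\mathcal H=F\oplus M$ of invariant subspaces, with $F$ finite-dimensional, $N|F$ nilpotent and $N|M$ onto. We may assume that $F\ne\{0\}$.

The generalized kernel of $N$ is infinite-dimensional, so there is a non-zero $u\in M$ with $Nu=0$. Perturb $N|F$ slightly into a nilpotent operator with a cyclic vector $x$. Then add the operator $y\mapsto\delta g(y)x$, where the functional $g$ vanishes on $F$ and $g(u)=1$.

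The range of the new operator contains $F$, and the operator induced on $\mathcal H/F$ is unchanged. So the new operator is onto. The subspaces $F+\operatorname{span}(e_1,\dots,e_n)$ remain invariant, with the same eigenvalues and algebraic multiplicities. Hence the assumptions are preserved, possibly in another orthonormal basis. ∎

### 6.3. Proof of Theorem 1.5

We need three results from the approximation theory of Hilbert space operators. In each of them, $K$ is a compact operator whose norm can be taken arbitrarily small.

**(A1)** [HW] If $T\in\overline{\mathrm{HC}}(\mathcal H)$, then $T+K$ is hypercyclic for some $K$.

**(A2)** ([H2, Ch. 3] or [JW, Lemma 3.2.6], applied to the adjoint.) If $\lambda\in\Sigma(T)$, then for some $K$,
$$T+K=\begin{pmatrix}S&C\\0&\lambda I\end{pmatrix}$$
with respect to an orthogonal sum of two infinite-dimensional spaces. Here $\sigma(S)=\sigma(T)$, $\Sigma(S)=\Sigma(T)$, and $\operatorname{ind}(S-z)=\operatorname{ind}(T-z)$ for $z\notin\Sigma(T)$.

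**(A3)** ([H1], together with the characterization of quasitriangularity in [AFV].) Suppose that $\operatorname{ind}(S-z)>0$ for every $z\in\sigma(S)\setminus\Sigma(S)$. Let $(\mu_n)$ be a sequence in $\sigma(S)$ with infinitely many terms in each non-empty clopen subset of $\sigma(S)$. Then, for some $K$, the operator $S+K$ is upper triangular in some orthonormal basis, with diagonal $(\mu_n)$.

The last assertion of Theorem 1.5 follows from Lemmas 6.1 and 6.2. The condition $\Sigma(T)\cap\mathbb T=\emptyset$ is open, and no operator in the four classes is mixing in the Gaussian sense. So the four closures are contained in the stated set.

Conversely, let $T\in\overline{\mathrm{HC}}(\mathcal H)$ and $\lambda\in\Sigma(T)\cap\mathbb T$. Compact perturbations preserve $\Sigma(T)$, so by (A1) we may assume that $T$ is hypercyclic. Then $T-z$ is onto, with positive index, for every $z\in\sigma(T)\setminus\Sigma(T)$. Also, every non-empty clopen subset of $\sigma(T)$ meets $\mathbb T$, by Kitai's theorem [BM, Ch. 1].

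Apply (A2). Then apply (A3) to $S$, with a dense sequence in $\sigma(S)\cap\mathbb T$ which contains $\lambda$ and repeats each of its values infinitely often. A small diagonal perturbation reduces the diagonal to finitely many of these values, including $\lambda$. By Lemma 6.3, $T$ is therefore a norm limit of operators
$$\begin{pmatrix}S'&C\\0&\lambda I\end{pmatrix},\qquad S'\text{ regular},\quad S'-\lambda\text{ onto}.$$

Choose a bounded operator $Y$ with $(S'-\lambda)Y=C$. Conjugation by $\begin{pmatrix}I&Y\\0&I\end{pmatrix}$ transforms this matrix into $S'\oplus\lambda I$. By Theorem 1.2 and Lemma 6.1, $S'\oplus\lambda I$ lies in the closure of each of the four classes. These closures are invariant under similarity, so they contain $T$. ∎

## 7. A few questions

By Fact 2.3, on a non-splitting space the spectrum of any chaotic or UFHC operator contains a non-trivial continuum. Our construction does not apply in this situation.

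**Question 7.1.** Which non-splitting spaces carry a frequently hypercyclic operator which is not ergodic?

**Question 7.2.** Does Theorem 1.5 hold on $\ell_p$ for $p\ne2$?

**Question 7.3.** On which splitting spaces can the operators of Theorem 1.4 be chosen topologically mixing?
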